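# A short proof that automorphism groups of right-angled buildings are simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace proved that the type-preserving automorphism group of a thick, semi-regular, irreducible, non-spherical right-angled building is simple and strongly transitive. We give a short proof from the definition of a building, valid for panels of any cardinality. The main step writes every automorphism fixing a chamber as a product of $r$ automorphisms each fixing a wing, where $r$ is the rank. The factors are found by changing one coordinate system into another in $r$ steps.

## 1. Introduction

Let $(W,I)$ be a right-angled Coxeter system with $I$ finite, so that $m_{st}\in\{2,\infty\}$ for distinct $s,t\in I$. Let $X$ be a *semi-regular* building of type $(W,I)$: for each $s\in I$, all $s$-panels have the same cardinality $q_s\ge 2$, which may be infinite. The building is *thick* if all $q_s\geq 3$. Let $G=\operatorname{Aut}(X)^+$ be its group of type-preserving automorphisms. We prove the main theorem of [Ca].

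**Theorem A** (Caprace [Ca, Theorem 1.1]). *Suppose that $X$ is thick and that $(W,I)$ is irreducible and non-spherical. Then $G$ is abstractly simple. It is also strongly transitive: it acts transitively on the pairs $(c,A)$, where $A$ is an apartment of the complete apartment system and $c$ is a chamber of $A$.*

### Previous work

Simplicity was proved for trees by Tits [T2] and for Bourdon buildings by Haglund and Paulin [HP1]. Kubena and Thomas [KT] proved strong transitivity for locally finite $X$.

Caprace's proof of the general case develops a theory of parallel residues and wings, and relies on an extension theorem of Haglund and Paulin [HP2]. Strong transitivity is obtained by successive approximation on balls. Simplicity is obtained by induction on the rank, using a BN-pair, with Tits's theorem as the base case.

The simplest earlier proof I know is that of De Medts, Silva and Struyve [DSS]. They treat the larger class of universal groups and point out that their method simplifies Caprace's. It still uses the geometry of wings, an extension theorem, an independence property, and an induction on the rank starting from Tits's theorem. Bossaert and De Medts [BD] extend this work to arbitrary local groups. Lazarovich [L] uses rank rigidity to prove a related simplicity theorem for groups generated by half-space fixators in CAT(0) cube complexes.

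### What is new

Let $\delta$ be the Weyl distance. For a chamber $c$ and $s\in I$, put

$$Y_s(c)=\{x\in X:\ \text{some reduced word for }\delta(c,x)\text{ has first letter }s\}.$$

Let $U_s(c)$ be the group of elements of $G$ that fix every chamber outside $Y_s(c)$. In the language of [Ca], this is the fixator of the $s$-wing of $c$. Our proof rests on the following factorisation of the stabiliser $G_c$.

**Theorem B.** *Let $X$ be any semi-regular right-angled building, and write $I=\{t_1,\dots,t_r\}$. For every chamber $c$,*

$$G_c=U_{t_1}(c)\,U_{t_2}(c)\cdots U_{t_r}(c).$$

For locally finite $X$, this can be deduced by compactness from [Ca, Proposition 8.1], which says that the groups $U_s(c)$ generate a dense subgroup of $G_c$. That proposition is proved there by approximation and is not used for simplicity. I have not found the general statement in the literature.

The contribution of this note is a direct proof of Theorem B, by a telescoping product, and the resulting proof of Theorem A. Strong transitivity comes from the same coordinates. The proof needs no induction on the rank and does not assume the case of trees. It also dispenses with projections, parallelism, convexity of wings, the independence property, approximation on balls, BN-pairs, and the uniqueness and extension theorems of [HP2]. Its only inputs are the textbook facts listed in Section 2.

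Three ideas are borrowed, and each is proved here in full.

- The coordinates come from Haglund's *atlases* [H, §6]; see also [S, §9]. Lemma 3 is a version, for arbitrary cardinalities, of his result that any two atlases are conjugate.
- Step 1 of Section 7 is a case of Tits's transitivity lemma [T1, Proposition 2.5].
- Step 2 of Section 7 is Tits's commutator trick [T2, Lemme 4.3], arranged as in [Ca, Lemma 7.1].

## 2. Conventions

Write $\ell$ for word length in $W$, and $W_J=\langle J\rangle$ for $J\subseteq I$. We say that $w$ *begins with* $u$ if $\ell(w)=\ell(u)+\ell(u^{-1}w)$. This relation is transitive, and $Y_s(c)$ is the set of $x$ such that $\delta(c,x)$ begins with $s$.

We identify $X$ with its set of chambers, and write $x\sim_s y$ if $x$ and $y$ lie in the same $s$-panel. A *gallery of type* $s_1\cdots s_n$ is a sequence $x_0,\dots,x_n$ with $x_{k-1}\sim_{s_k}x_k$ and $x_{k-1}\neq x_k$. It is *reduced* if its type is a reduced word. The defining property of a building [R, Chapter 3] is that, for every reduced word $s_1\cdots s_n$,

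$$\delta(x,y)=s_1\cdots s_n\iff\text{there is a gallery of type }s_1\cdots s_n\text{ from }x\text{ to }y.$$

The group $G$ consists of the permutations of $X$ that preserve $\delta$. A *$J$-residue* is a class of chambers connected by galleries with all types in $J$. An *apartment* is the image of a map $\iota\colon W\to X$ with $\delta(\iota(u),\iota(v))=u^{-1}v$ for all $u,v$.

We use the following standard facts; see [AB, Chapters 2 and 5] or [R, Chapters 2 and 3].

**(F1)** By swapping adjacent commuting letters, one can pass between any two reduced words for the same element, and from any non-reduced word to a word with two equal adjacent letters.

**(F2)** Reduced words for elements of $W_J$ use only letters of $J$, so $W_J\cap W_K=W_{J\cap K}$. Each coset $wW_J$ has a unique shortest element $u$, and $\ell(uv)=\ell(u)+\ell(v)$ for all $v\in W_J$.

**(F3)** Chambers $x,y$ lie in the same $J$-residue if and only if $\delta(x,y)\in W_J$. In that case $\delta(c,y)\in\delta(c,x)W_J$ for every chamber $c$.

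**(F4)** Any two chambers lie in a common apartment.

The additional hypotheses of Theorem A are not used before Section 7.

## 3. Walls

For $s\in I$, let $s^\perp=\{t\in I: m_{st}=2\}$. Then $W_{\{s\}\cup s^\perp}=\langle s\rangle\times W_{s^\perp}$.

A *wall of type $s$* is a pair $H=(s,R)$, where $R$ is a residue of type $\{s\}\cup s^\perp$. The *sides* of $H$ are the $s^\perp$-residues contained in $R$. A step of a gallery *crosses* $H$ if it has type $s$ and lies in $R$. Every step crosses exactly one wall.

**Lemma 1.** *Let $H=(s,R)$ be a wall. Each $s$-panel in $R$ meets each side of $H$ in exactly one chamber. In particular, $H$ has $q_s$ sides.*

*Proof.* For $x,y\in R$, the element $\delta(x,y)$ is $v$ or $sv$ with $v\in W_{s^\perp}$. A reduced gallery of the corresponding type shows that the $s$-panel of $x$ meets the side containing $y$. Distinct chambers of an $s$-panel lie in different sides, because $s\notin W_{s^\perp}$. ∎

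Given a base chamber $c$ and a wall $H=(s,R)$, the set $\delta(c,R)$ lies in one coset of $W_{\{s\}\cup s^\perp}$ by (F3). Let $u_H$ be the shortest element of this coset.

**Lemma 2.** *Suppose that a reduced gallery from $c$ to $z$ crosses $H=(s,R)$ in a step from $x$ to $y$. Then $\delta(c,x)=u_Hv$ and $\delta(c,y)=u_Hsv$ for some $v\in W_{s^\perp}$. Moreover, $\delta(c,z)$ begins with $u_Hs$.*

*Proof.* The coset consists of the elements $u_Hv$ and $u_Hsv$ with $v\in W_{s^\perp}$. Right multiplication by $s$ swaps these two elements. By (F2), their lengths are $\ell(u_H)+\ell(v)$ and $\ell(u_H)+1+\ell(v)$. Since $\delta(c,y)=\delta(c,x)s$ is longer than $\delta(c,x)$, the first assertion follows. Finally, $\delta(c,z)$ begins with $\delta(c,y)=u_Hsv$, which begins with $u_Hs$. ∎

## 4. Coordinates

For each $s\in I$, choose a group $\Gamma_s$ of cardinality $q_s$. Let $\Gamma$ be their graph product, that is, their free product modulo the relations $[\Gamma_s,\Gamma_t]=1$ for $m_{st}=2$.

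An *atlas* $\alpha$ is a choice, for each wall $H=(s,R)$, of a simply transitive right action of $\Gamma_s$ on the set of sides of $H$. Such actions exist by Lemma 1. The essential point is that **the choices at different walls are independent.**

Let $\alpha$ be an atlas, $x$ a chamber and $a\in\Gamma_s$. Let $S$ be the $s^\perp$-residue of $x$, viewed as a side of a wall of type $s$. Define $x\cdot_\alpha a$ to be the unique chamber of the $s$-panel of $x$ that lies in the side $Sa$. By Lemma 1, this is a right action of $\Gamma_s$ on $X$, simply transitive on each $s$-panel. We write $xa$ when $\alpha$ is understood.

**Lemma 3.** *These actions combine to a simply transitive right action of $\Gamma$ on the set $X$. For any atlases $\alpha,\beta$ and chambers $c,c'$, the map*

$$c\cdot_\alpha\gamma\ \longmapsto\ c'\cdot_\beta\gamma\qquad(\gamma\in\Gamma)$$

*belongs to $G$.*

*Proof.* We first check the relations of $\Gamma$. Let $m_{st}=2$, $a\in\Gamma_s$, $b\in\Gamma_t$ and $x\in X$. The chambers $x$ and $xb$ lie in the same side of a wall of type $s$, hence so do $xa$ and $(xb)a$. The latter two chambers also lie in one $\{s,t\}$-residue, so their Weyl distance belongs to $W_{s^\perp}\cap W_{\{s,t\}}=\{1,t\}$. Therefore

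$$(xb)a\sim_t xa\sim_t(xa)b.$$

By symmetry, $(xb)a\sim_s(xa)b$ as well. Hence $(xb)a=(xa)b$, and $\Gamma$ acts on $X$. The action is transitive because any two chambers are joined by a gallery.

For each $\gamma\in\Gamma$, fix an expression $\gamma=a_1\cdots a_n$ with $a_k\in\Gamma_{s_k}$ and $n$ minimal, and put $\overline\gamma=s_1\cdots s_n\in W$. No $a_k$ is trivial. The word $s_1\cdots s_n$ is reduced, since otherwise (F1) would let us bring two factors from the same $\Gamma_s$ together and merge them. Thus $x,\,xa_1,\,xa_1a_2,\dots,x\gamma$ is a reduced gallery, and

$$\delta(x,\,x\cdot_\alpha\gamma)=\overline\gamma\qquad\text{for every chamber }x\text{ and every atlas }\alpha.$$

Since $\overline\gamma\ne1$ when $\gamma\neq1$, the action is free. So the map in the statement is a well-defined bijection. It preserves $\delta$, because $\delta(c\cdot_\alpha\gamma,\ c\cdot_\alpha\gamma')=\overline{\gamma^{-1}\gamma'}$ depends on neither $c$ nor $\alpha$. ∎

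## 5. Strong transitivity

Fix an element $e_s\neq1$ in each $\Gamma_s$, and let

$$E=\{e_{s_1}\cdots e_{s_n}:\ s_1\cdots s_n\text{ is a reduced word},\ n\ge 0\}\subseteq\Gamma .$$

By Lemma 3, it suffices to find, for each apartment $A$ and each $c\in A$, an atlas $\alpha$ with $A=c\cdot_\alpha E$.

Write $A=\iota(W)$ as in Section 2, normalised by a left translation of $W$ so that $\iota(1)=c$. Call a step from $\iota(w)$ to $\iota(ws)$ *outward* if $\ell(ws)>\ell(w)$. Such a step is the last step of a reduced gallery from $c$. If it crosses the wall $H$, then by Lemma 2 we have $w=u_Hv$ and $ws=u_Hsv$ with $v\in W_{s^\perp}$. So the step goes from the side containing $\iota(u_H)$ to the side containing $\iota(u_Hs)$.

These two sides are distinct and depend only on $H$. Choose the action of $\Gamma_s$ at $H$ so that $e_s$ carries the first to the second. At walls crossed by no outward step, choose any action. For the resulting atlas $\alpha$, we have $\iota(w)\cdot_\alpha e_s=\iota(ws)$ whenever $\ell(ws)>\ell(w)$. Hence

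$$\iota(s_1\cdots s_n)=c\cdot_\alpha e_{s_1}\cdots e_{s_n}$$

for every reduced word, and $A=c\cdot_\alpha E$. ∎

## 6. Proof of Theorem B

Each $U_s(c)$ fixes $c$, so the product is contained in $G_c$.

Conversely, let $g\in G_c$. Take any atlas $\alpha$. Since $g$ permutes the walls of each type and carries sides to sides, it transports $\alpha$ to an atlas $\beta$ satisfying $g(x\cdot_\alpha\gamma)=(gx)\cdot_\beta\gamma$. In particular,

$$g(c\cdot_\alpha\gamma)=c\cdot_\beta\gamma\qquad(\gamma\in\Gamma).$$

For each wall $H=(s,R)$, the element $u_Hs$ is non-trivial. Choose an index $k(H)\in\{1,\dots,r\}$ such that $u_Hs$ begins with $t_{k(H)}$. By Lemma 2,

$$\text{every reduced gallery from }c\text{ that crosses }H\text{ ends in }Y_{t_{k(H)}}(c).\tag{1}$$

For $0\le k\le r$, let $\alpha_k$ be the atlas that agrees with $\alpha$ at the walls with $k(H)\le k$, and with $\beta$ at all other walls. Let $\varphi_k\colon\Gamma\to X$ be the bijection $\gamma\mapsto c\cdot_{\alpha_k}\gamma$. Since $\alpha_0=\beta$ and $\alpha_r=\alpha$,

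$$g=\varphi_0\varphi_r^{-1}=(\varphi_0\varphi_1^{-1})(\varphi_1\varphi_2^{-1})\cdots(\varphi_{r-1}\varphi_r^{-1}).$$

Each factor belongs to $G$ by Lemma 3. It remains to show that the $k$-th factor fixes every chamber $z\notin Y_{t_k}(c)$.

Take a reduced gallery $c=x_0,\dots,x_n=z$, of type $s_1\cdots s_n$. By (1), it crosses no wall with $k(H)=k$. So $\alpha_{k-1}$ and $\alpha_k$ agree at every wall it crosses, and there are $a_j\in\Gamma_{s_j}$ such that $x_j=x_{j-1}a_j$ holds for both atlases. Thus

$$\varphi_{k-1}(a_1\cdots a_n)=z=\varphi_k(a_1\cdots a_n),$$

and $\varphi_{k-1}\varphi_k^{-1}$ fixes $z$. ∎

## 7. Simplicity

Assume the hypotheses of Theorem A. The graph on $I$ whose edges are the pairs with $m_{st}=\infty$ is then connected and has at least two vertices. The group $G$ is non-trivial, since it is transitive on $X$. Let $N\neq1$ be a normal subgroup of $G$.

**Step 1. $N$ is transitive on $X$.**

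Let $D=\{\delta(x,nx):x\in X,\ n\in N\}$. By strong transitivity and (F4), $G$ is transitive on the ordered pairs of chambers at any given Weyl distance. Since $N$ is normal, it follows that two chambers $x,y$ lie in the same $N$-orbit if and only if $\delta(x,y)\in D$.

We claim that *if some $w\in D$ has a reduced word ending in $s$, then $s\in D$.* Take a gallery of this type, say from $x$ to $y$. By thickness, we can replace its last chamber $y$ by another chamber $z\sim_s y$ without changing the type. Then $\delta(x,y)=\delta(x,z)=w$, so $y$ and $z$ both lie in $Nx$. Hence $s=\delta(y,z)\in D$.

Since $N\ne1$, the claim shows that $D$ contains some element of $I$. Suppose that $s\in D\cap I$, say $s=\delta(x,nx)$, and that $m_{st}=\infty$. Choose $y$ with $\delta(x,y)=t$. The gallery $y,x,nx,ny$ has reduced type $tst$. So $tst\in D$, and the claim gives $t\in D$. By connectedness, $I\subseteq D$. Adjacent chambers therefore lie in the same $N$-orbit, and $N$ is transitive.

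**Step 2. $N$ contains every $U_s(c)$.**

Choose $t$ with $m_{st}=\infty$. By (F1), no element of $W$ begins with both $s$ and $t$. Thus

$$Y_s(y)\cap Y_t(y)=\varnothing\qquad\text{for every chamber }y.\tag{2}$$

Suppose that $\delta(x,y)=t$ and $z\in Y_s(y)$. By (2), $\delta(y,z)$ does not begin with $t$, so a reduced gallery from $y$ to $z$ stays reduced when $x$ is put in front of it. Hence

$$Y_s(y)\subseteq Y_t(x)\qquad\text{whenever }\delta(x,y)=t.\tag{3}$$

The same holds with $s$ and $t$ exchanged.

By thickness, the $t$-panel of $c$ contains three distinct chambers $c,c_1,c_2$. Choose $d$ with $\delta(c_2,d)=s$. By Step 1, there is $g\in N$ with $gc_1=d$. Put $Y=Y_s(c)$ and $Z=Y_t(c_1)$. Then (3) and (2) give $Y\subseteq Z$ and

$$gZ=Y_t(d)\ \subseteq\ Y_s(c_2)\ \subseteq\ Y_t(c_1)\cap Y_t(c)\ \subseteq\ Z\setminus Y .$$

So $g^kY\subseteq g^kZ\subseteq Z\setminus Y$ for all $k\ge1$. The sets $Y,gY,g^2Y,\dots$ are therefore pairwise disjoint.

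Let $f\in U_s(c)$. The automorphism $f_k=g^kfg^{-k}$ fixes every chamber outside $g^kY$, and so preserves $g^kY$. Let $h$ be the permutation of $X$ that equals $f_k$ on $g^kY$ for each $k\geq 0$, and is the identity elsewhere. On any two given chambers, $h$ agrees with $f_0f_1\cdots f_m$ for large $m$. Hence $h$ preserves $\delta$, that is, $h\in G$.

The conjugate $ghg^{-1}$ equals $f_k$ on $g^kY$ for each $k\ge1$, and is the identity elsewhere. Thus $h=f\cdot ghg^{-1}$, and

$$f=(hgh^{-1})\,g^{-1}\in N .$$

**Conclusion.** By Step 2 and Theorem B, $N$ contains $G_c$. By Step 1, $G=NG_c$. Hence $N=G$, so $G$ is simple. Together with Section 5, this proves Theorem A. ∎
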